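\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\PH}{\cl{PH}}
\newcommand{\PHr}{\cl{PH}_{\RE}}
\newcommand{\PHz}{\cl{PH}^0_{\RE}}
\newcommand{\RPH}{\RE\cl{PH}}
\newcommand{\PSPACE}{\cl{PSPACE}}
\newcommand{\Sr}[1]{\Sigma_{#1}\cl{P}_{\RE}}
\newcommand{\Sz}[1]{\Sigma_{#1}\cl{P}^0_{\RE}}
\newcommand{\Pz}[1]{\Pi_{#1}\cl{P}^0_{\RE}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\SO}{\mathrm{SO}_{\RE}}
\DeclareMathOperator*{\opt}{opt}

\title{A Boolean transfer theorem for the polynomial hierarchy\\ over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

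\begin{document}
\maketitle

\begin{abstract}
We prove that the Blum-Shub-Smale polynomial hierarchy over the ordered field of the reals collapses if and only if its constant-free Boolean part collapses. For machines without real constants the equivalence holds level by level, from the fourth level on. In particular, $\cl P=\PSPACE$ implies that the hierarchy collapses to its fourth level. Earlier transfer theorems either restrict multiplication or need a hypothesis on arithmetic circuits. Our result follows from an unconditional normal form: every problem of the hierarchy is decided on the fourth level with one query to a Boolean language. The main tool is that, over arbitrary real parameters, each point of a finite set defined with bounded quantifier alternation has an $\exists\forall$-definition of polynomial size. As an application, the alternation hierarchy of second-order logic with real arithmetic is infinite on $\RE$-structures exactly when it is infinite on ordinary finite structures.
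\end{abstract}

\section{Introduction}

\emph{The polynomial hierarchy over the reals}, $\PHr$, consists of the sets of real tuples $x$ given by conditions
\[
\exists y_1\forall y_2\ldots Q y_k\colon\ M\text{ accepts }(x,y_1,\ldots,y_k),
\]
where $k$ is fixed, the $y_i$ are real tuples of polynomial length, and $M$ is a polynomial-time Blum-Shub-Smale (BSS) machine \cite{BCSS}. Forbidding real constants and keeping only Boolean inputs yields a hierarchy $\RPH$ of classical complexity classes. It starts with $\exists\RE$ and lies between $\PH$ and $\PSPACE$ \cite{BC09,SS}. Recent preprints place $\exists\RE$ \cite{Meiburg,OpenAI}, and even the second level $\exists\forall\RE$ \cite{OpenAI}, in the counting hierarchy.

Real inputs can behave very differently from Boolean ones. Hannula, Kontinen, Van den Bussche, and Virtema \cite{HKVV} characterised probabilistic independence logic by a subclass of $\cl{NP}_\RE$, and showed by a topological argument that the subclass is proper. As they point out, the same separation on Boolean inputs would separate $\cl{NP}$ from $\PSPACE$. Their result illustrates a basic question about real computation. Can geometry separate the central real complexity classes while their Boolean counterparts remain out of reach, or are the real problems the Boolean ones in disguise?

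Results that tie the two settings together are called \emph{transfer theorems}. Without multiplication the question is settled. Using the point location method of Meyer auf der Heide \cite{MadH}, Fournier and Koiran \cite{FK} proved that the constant-free additive versions of $\cl P$ and $\cl{NP}$ coincide exactly when $\cl P=\cl{NP}$. With multiplication, Koiran and Perifel \cite{KP}, building on Grigoriev \cite{Grig}, proved that parallel polynomial time $\cl{PAR}_\RE$ collapses to $\cl P_\RE$ if the uniform constant-free polynomial families of the class $\cl{VPSPACE}$ can be evaluated efficiently. This is a hypothesis on arithmetic circuits, and it is not known to follow from $\cl P=\PSPACE$. To our knowledge, no collapse of $\PHr$ has been derived from a Boolean hypothesis.

\medskip\noindent\textbf{\emph{Our contribution.}}
We prove a transfer theorem for the full BSS model, with multiplication and order:
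\[
\PHr\text{ collapses}\quad\Longleftrightarrow\quad\RPH\text{ collapses}
\]
(Theorem~\ref{thm:transfer}). Without machine constants, the equivalence holds separately for each level $k\geq4$. Thus any proof that $\PHr$ is infinite also proves $\PH\neq\PSPACE$. Unconditionally, every problem in $\PHr$ is decided on the fourth level with one Boolean query (Theorem~\ref{thm:local}). Hence a lower bound method that is insensitive to Boolean oracles cannot place any problem of $\PHr$ above the fourth level. Table~\ref{tbl} compares our results with the earlier ones. We do not obtain the level-by-level equivalence for $k\leq 3$.

The proof replaces a real input by a point that has the same relevant properties and a short Boolean description. It rests on a definability result, Theorem~\ref{thm:names}, which gives $\exists\forall$-definitions of polynomial size for points defined with any fixed number of quantifier blocks. The bound is uniform over all real parameters, although for these no root separation bounds are available.

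The closest precursor of this tool is \cite{OpenAI}. There a witness of an $\exists\forall$-sentence with integer coefficients is found by penalised optimisation and given a short label, which is decoded in the counting hierarchy. We also use a penalty, and Lemma~\ref{lem:oracle} follows the guess-and-check scheme of that paper. Our descriptions, however, are formulae, and they work over real inputs. Hamm et al.\ \cite{HMMP} restrict real quantifiers to finite sets in order to separate the levels of $\RPH$ relative to a random oracle. Other borrowed ideas are credited where they are used.

\medskip\noindent\textbf{\emph{Structure of the paper.}}
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:iso} isolates the points of a finite set with one additional quantifier block, and Section~\ref{sec:two} reduces the number of blocks to two. The transfer theorem is proved in Section~\ref{sec:transfer} and applied to logic in Section~\ref{sec:logic}. Section~\ref{sec:end} lists open problems.

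\begin{table}
\centering
\begin{tabular}{lrcl}
\toprule
additive \cite{FK} & $\cl P=\cl{NP}$ & $\Leftrightarrow$ & $\cl P^0_{\rm add}=\cl{NP}^0_{\rm add}$\\
full model \cite{KP} & $\cl{VPSPACE}$ is easy & $\Rightarrow$ & $\cl P_\RE=\cl{PAR}_\RE$\\
\midrule
full model$^*$ & $\RPH$ collapses & $\Leftrightarrow$ & $\PHr$ collapses\\
full model$^*$, $k\geq4$ & $\Sigma_k\RE=\Pi_k\RE$ & $\Leftrightarrow$ & $\Sz k=\Pz k$\\
full model$^*$ & $\cl P=\PSPACE$ & $\Rightarrow$ & $\PHr=\Sr4$\\
\bottomrule
\end{tabular}
\caption{Transfer theorems over the ordered reals. The starred rows are proved here.}
\label{tbl}
\end{table}

\section{Preliminaries}\label{sec:pre}

\subsection{Formulae and names}

Formulae are first-order formulae over $(\RE,+,-,\times,<,0,1)$. Terms may be given by arithmetic circuits; gates can always be replaced by variables of the innermost quantifier block. The \emph{size} of a formula is the length of its binary code, which includes the list of its free variables. A $\Sigma_j$-formula is a prenex formula with $j$ possibly empty quantifier blocks, the first existential, and $\Pi_j$ is the dual notion. We convert to prenex form silently. For a tuple $a$ of real \emph{parameters}, let $\phi(a,\RE^n)=\{y\in\RE^n\mid\phi(a,y)\}$.

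Each argument starts from a formula with $k$ blocks and size $s$. A quantity is \emph{bounded} if it has a bound depending only on $k$, and \emph{polynomial} if it is at most $q(s)$ for a polynomial $q$ depending only on $k$. \emph{These bounds never depend on the values of the parameters.} A formula or circuit is \emph{short} if its size is polynomial. The letters $D,D'$ denote integers of the form $2^{q(s)}$. By repeated squaring, $t^D$ has a short circuit.

\begin{definition}
A short formula with a bounded number of blocks is \emph{shallow}. A set $\phi(a,\RE^n)$ is \emph{shallow over $a$} if $\phi$ is shallow, and \emph{$\Sigma_j$ over $a$} if $\phi$ is a short $\Sigma_j$-formula. A tuple $b$ is \emph{named over $a$} if $\{b\}$ is $\Sigma_2$ over $a$. The defining formula is then a \emph{name} of $b$.
\end{definition}

Definitions compose. If $\{b\}$ is $\Sigma_j$ over $a$ and $\{c\}$ is $\Sigma_j$ over $(a,b)$, then $\{c\}$ is $\Sigma_j$ over $a$: conjoin the two formulae and quantify $b$ existentially. Sizes add, up to the renaming of variables. We may therefore compose polynomially many definitions that obey a common polynomial bound.

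\subsection{The hierarchy}

For $k\geq1$, we write $\Sr k$ for the $k$th existential level of $\PHr$, and use $\Pi$ for the complementary classes. A superscript $0$ means that the only machine constants are $0$ and $1$. We need the following standard facts \cite{BCSS,BC09}.
\begin{itemize}
\item $L\in\Sz k$ if and only if a polynomial-time Turing machine maps $1^p$ to a $\Sigma_k$-formula defining $L\cap\RE^p$. For $\Sr k$, the formulae may also use one fixed tuple of real parameters.
\item Deciding whether a given $\Sigma_k$-formula holds at a given real tuple is in $\Sz k$.
\item If $\Sz k=\Pz k$, then $\PHz=\Sz k$ and $\PHr=\Sr k$.
\end{itemize}
Put $\Sigma_k\RE=\{L\cap\{0,1\}^*\mid L\in\Sz k\}$, define $\Pi_k\RE$ dually, and let $\RPH=\bigcup_k\Sigma_k\RE$. The set of true $\Sigma_k$-sentences is complete for $\Sigma_k\RE$, and $\exists\forall\RE$ means $\Sigma_2\RE$. A hierarchy \emph{collapses} if it equals one of its levels.

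\subsection{Semialgebraic bounds}

We use cell decomposition, dimension, semialgebraic choice, and Puiseux expansions freely \cite{BCR}. All quantitative information comes from quantifier elimination.

\begin{theorem}[\cite{Renegar,BPR}]\label{thm:qe}
A shallow formula is equivalent to a Boolean combination of sign conditions on at most $D$ nonzero integer polynomials, of degree at most $D$ and with coefficients of absolute value at most $2^D$. For fixed $k$, the truth of $\Sigma_k$-sentences is decidable in $\PSPACE$.
\end{theorem}

\begin{lemma}\label{lem:deg}
The following hold over arbitrary parameters.
\begin{enumerate}
\item A shallow set with empty interior lies in the zero set of a nonzero real polynomial of degree at most $D$. In particular, a finite shallow subset of $\RE$ has at most $D$ elements.
\item Let $g\colon[1,\infty)\to\RE$ have a shallow graph. Then either $g(R)=0$ for all large $R$, or $g(R)\sim cR^{i/j}$ as $R\to\infty$, for some $c\neq0$ and integers $|i|\leq D$ and $1\leq j\leq D$.
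\end{enumerate}
\end{lemma}
\begin{proof}
Substitute the parameters into the polynomials of Theorem~\ref{thm:qe}, and let $P$ be the product of those that remain nonzero. Membership in the set is locally constant where $P\neq0$. This gives (1), after enlarging $D$. In (2), if $g$ is not eventually zero, then $g(R)\sim cR^\alpha$ by Puiseux expansion. Two distinct monomials in the identity $P(R,g(R))=0$ must have the same order of growth, and this determines $\alpha$ as a fraction of the stated form.
\end{proof}

\section{Isolating the points of a finite set}\label{sec:iso}

In this section we prove the following theorem, in which $j\geq1$ is fixed.

\begin{theorem}\label{thm:iso}
Let $S\subseteq\RE$ be finite and $\Sigma_j$ over $a$. Then $\{x\}$ is $\Sigma_{j+1}$ over $a$ for every $x\in S$.
\end{theorem}

Within the section, call $c$ \emph{definable} if $\{c\}$ is $\Sigma_{j+1}$ over $a$. For example, the minimum of a nonempty finite $\Sigma_j$ set is definable. There are two difficulties: $S$ may have exponentially many points, and their distances may be arbitrarily small. We first show that the distances have definable approximations. The use of fast-growing sequences to avoid algebraic relations is familiar from \cite{BCSS,Koiran}.

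\begin{lemma}\label{lem:scales}
Let $U\subseteq\RE$ be finite and shallow over $a$. If $u_1,\ldots,u_m\in U$ satisfy $u_1\geq2$ and $u_{i+1}\geq u_i^2$, then $m$ is polynomial.
\end{lemma}
\begin{proof}
Let $U=\phi(a,\RE)$ with $a\in\RE^p$. Let $X$ consist of the tuples $(z_0,\ldots,z_p)$ for which there is $b\in\RE^p$ such that every $z_i$ is an isolated point of $\phi(b,\RE)$. The set $X$ is shallow without parameters. Each $b$ contributes finitely many tuples, so $\dim X\leq p$, and $X$ has empty interior. By Theorem~\ref{thm:qe}, each point of $X$ is a zero of a nonzero integer polynomial $Q$ of degree at most $D$, with coefficients of absolute value at most $2^D$.

Choose a polynomial $h$ with $H:=2^h>(p+2)D$, and suppose $m>(p+1)h$. Put $z_i=u_{1+(i+1)h}$ for $0\leq i\leq p$. Then $z\in X$, $z_0\geq2^H$, and $z_{i+1}\geq z_i^H$. Order the monomials of the corresponding $Q$ lexicographically, with $z_p$ most significant. At $z$, the ratio of the leading monomial to any other is at least $z_0$, or at least $z_i/z_{i-1}^D\geq z_0$ for some $i\geq1$. There are at most $(D+1)^{p+1}$ monomials, and $(D+1)^{p+1}2^D<2^H$. So the leading term outweighs all others together, and $Q(z)\neq0$, a contradiction.
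\end{proof}

\begin{lemma}\label{lem:approx}
Let $Z\subseteq(0,\infty)$ be finite and $\Sigma_j$ over $a$. For each $z\in Z$ there is a definable $c$ with $c\leq z<2c$.
\end{lemma}
\begin{proof}
Let $U$ be the set of quotients of two elements of $Z$. Put $u_1=\min(U\cap[2,\infty))$ and $u_{i+1}=\min(U\cap[u_i^2,\infty))$, for as long as these sets are nonempty. By Lemma~\ref{lem:scales} the sequence has polynomial length, so its members are definable. Each $u\in U$ with $u\geq2$ satisfies $u_i\leq u<u_i^2$ for exactly one $i$.

Start with $c=\min Z$. While $z/c\geq2$, take the $i$ with $u_i\leq z/c<u_i^2$, and replace $c$ by
\[
c'=\min\bigl(Z\cap[cu_i,\infty)\bigr).
\]
Then $c'\leq z$ and $z/c'<u_i$. Hence $i$ strictly decreases, and there are polynomially many steps. Each step defines $c'$ over $(a,c,u_i)$ by the same short formula.
\end{proof}

We now show that short formulae can always discard a noticeable fraction of the competitors of $x$. If they could not, the neighbourhood of $x$ would be imitated at so many scales that $S$ would be too large.

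\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We may assume $N:=|S|\geq2$. Put $r=\lceil\log_2N\rceil+1$, which is polynomial by Lemma~\ref{lem:deg}. For $y\in S\setminus\{x\}$ let $d_y=|x-y|$. Apply Lemma~\ref{lem:approx} to the positive differences of elements of $S$, and fix a definable $\rho_y$ with $\rho_y\leq d_y<2\rho_y$.

\smallskip\noindent\emph{Tests.}
For each such $y$ we fix a \emph{test} $T_y(t)$ with the property
\begin{equation}\label{eq:test}
|t-x|\leq d_y/16\ \Rightarrow\ T_y(t),\qquad |t-y|\leq d_y/16\ \Rightarrow\ \neg T_y(t).
\end{equation}
Write $d=d_y$ and $\rho=\rho_y$, and assume $y>x$; the other case is symmetric. Let $u$ be the least element of $S$ with $u\geq y$ and $S\cap(u,u+2d)=\emptyset$. Then $u-x\leq2Nd$, and $u+d$ has distance $d$ from $S$. Choose an integer multiple $\alpha$ of $\rho/8$ with $|\alpha-(u-x)|\leq\rho/8$. The integer is $O(N)$, so $\alpha$ is definable. Set
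\[
T_y(t):=\exists z\in S\ \bigl(|t+\alpha-z|\leq\rho/4\bigr).
\]
In the first case of \eqref{eq:test}, $t+\alpha$ is within $\rho/4$ of $u$. In the second it is within $\rho/4$ of $u+d$, and hence at least $3\rho/4$ away from $S$. This proves \eqref{eq:test}. Both $T_y^1:=T_y$ and $T_y^0:=\neg T_y$ are $\Sigma_{j+1}$ over $a$.

\smallskip\noindent\emph{Filters.}
A \emph{pattern} is a condition on $t$ of the form
\[
\exists z\in S\ \Bigl(|z-t|\leq4\rho_y\wedge\bigwedge_mT_{y_m}^{\sigma_m}(z)\Bigr)
\]
with at most $r$ tests. We call $4\rho_y$ its \emph{radius}. A \emph{filter} is a test or a pattern that holds at $x$. Filters are $\Sigma_{j+1}$ over $a$, with a common size bound. Let $\varepsilon=2^{-19}r^{-2}$. We claim:
\begin{center}
for every nonempty $Y\subseteq S\setminus\{x\}$, some filter fails at more than $\varepsilon|Y|$ points of $Y$.
\end{center}
Given the claim, $\lceil\varepsilon^{-1}\ln N\rceil$ filters together with the condition $t\in S$ define $\{x\}$.

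Suppose that the claim fails for $Y$. Draw $y_1,\ldots,y_r\in Y$ and $\sigma\in\{0,1\}^r$ independently and uniformly, and write $d_i=d_{y_i}$. We consider two bad events.

The first is that $d_l/64\leq d_i\leq64d_l$ for some $i\neq l$. Fix $y_l$, and cover $[x-64d_l,x+64d_l]$ by $2^{17}$ intervals of length $d_l/1024$. If one of them contains some $y\in Y$ with $d_y\geq d_l/64$, then the filter $T_y$ fails on the whole interval. That interval therefore contains at most $\varepsilon|Y|$ points of $Y$. So the first event has probability at most $2^{17}r^2\varepsilon=1/4$.

For $i\neq l$, let $\pi_{i,l}$ be the pattern of radius $4\rho_{y_l}$ whose conjuncts are the $T_{y_m}^{\sigma_m}$ with $m\neq i$ and $d_m\leq d_l$. The second bad event is that some $\pi_{i,l}$ holds at $x$ and fails at $y_i$. Since $\pi_{i,l}$ is independent of $y_i$, this has probability at most $r^2\varepsilon<1/4$.

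We can thus fix $y_1,\ldots,y_r$ so that more than $2^{r-1}\geq N$ strings $\sigma$ avoid both events. Renumber so that $d_{l+1}>64d_l$, and take such a $\sigma$. Let $\pi_l$ be the pattern of radius $4\rho_{y_l}$ with the conjuncts $T_{y_m}^{\sigma_m}$, $m\leq l$. We show by induction that $\pi_l(x)$ holds.

For $l=1$, the witness is $x$ or $y_1$, according to $\sigma_1$. Assume $\pi_l(x)$ with $l<r$. Since $\pi_l=\pi_{l+1,l}$, also $\pi_l(y_{l+1})$ holds. Let $t=x$ if $\sigma_{l+1}=1$ and $t=y_{l+1}$ otherwise, and let $z$ witness $\pi_l(t)$. Then $|z-t|\leq4d_l\leq d_{l+1}/16$, so $T_{y_{l+1}}^{\sigma_{l+1}}(z)$ holds by \eqref{eq:test}. Moreover $|z-x|\leq\frac{17}{16}d_{l+1}<4\rho_{y_{l+1}}$. Thus $z$ witnesses $\pi_{l+1}(x)$.

For $l=r$ we find that $\sigma$ is the vector of truth values of $T_{y_1},\ldots,T_{y_r}$ at some point of $S$. This holds for more than $N$ strings $\sigma$, which is impossible.
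\end{proof}

\section{Definitions with two quantifier blocks}\label{sec:two}

We now remove the dependence of the number of blocks on $j$.

\begin{theorem}\label{thm:names}
Let $X\subseteq\RE^n$ be nonempty and shallow over $a$. Then some point of $X$ is named over $a$. If $X$ is finite, then every point of $X$ is named over $a$.
\end{theorem}

Explicitly, for each $k$ there is a polynomial $q$ such that, for all $\Sigma_k$-formulae of size $s$ and all parameters $a$, the names have size at most $q(s)$. We translate formulae into optimisation problems over cubes, and show that the optimal values lie in finite $\Sigma_1$ sets. Theorem~\ref{thm:iso} with $j=1$ then names these values.

\subsection{Minimax functions}

\begin{definition}
Let $I=[-1,1]$. A \emph{minimax function} is a function
\[
v(x)=\opt_{y^1\in I^{n_1}}\cdots\opt_{y^m\in I^{n_m}}f(x,y^1,\ldots,y^m),
\]
where $m$ is bounded, each $\opt$ is $\min$ or $\max$, and $f$ is an integer polynomial with a short circuit.
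\end{definition}

Minimax functions are locally Lipschitz, and their graphs are shallow. The next lemma is a normal form of \L ojasiewicz type, in the spirit of \cite{SS}.

\begin{lemma}\label{lem:nf}
For every shallow formula $\phi(x)$ there is a minimax function $v(x,R)$, nondecreasing in $R\geq1$, such that for all real $x$,
\[
\phi(x)\iff\exists R\geq1\colon\ v(x,R)\geq0.
\]
\end{lemma}
\begin{proof}
Monotonicity can be restored at any stage by passing to $\max_{z\in I}v(x,1+(R-1)z^2)$. A quantifier-free formula is equivalent to a short formula $\exists y\,(f=0)$; see, e.g., \cite{SS}. So $\phi$ is obtained from one equation by a bounded number of negations and existential blocks. For the equation $f=0$, take $-f^2$. If $v(x,y,R)$ represents $\psi(x,y)$, then $\max_{z\in I^n}v(x,Rz,R)$ represents $\exists y\,\psi$.

Now let $v(x,R)$ represent $\psi(x)$. If $\psi(x)$ fails, then $-v(x,\cdot)$ is continuous and positive on $[1,\infty)$. By Lemma~\ref{lem:deg}(2), $-R^Dv(x,R)$ then has a positive infimum, for a $D$ independent of $x$. Hence
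\[
\neg\psi(x)\iff\exists T\geq1\ \forall R\geq1\colon\ w(x,T,R):=-TR^Dv(x,R)-1\geq0.
\]
For $T,R\geq1$, the function $w$ is a minimax function, with $\min$ and $\max$ interchanged. Substitute $R=r^{-2}$ into its polynomial. By keeping a numerator and a denominator for each gate, we clear denominators with some even power $r^{2e}$ and retain a short circuit. The resulting minimax function $\tilde w(x,T,r)$ equals $r^{2e}w(x,T,r^{-2})$ for $0<|r|\leq1$. By continuity at $r=0$, the function $\min_{r\in I}\tilde w(x,T,r)$ represents $\neg\psi$.
\end{proof}

\paragraph{Generalised gradients.}
For a locally Lipschitz function $g$, the Clarke gradient $\partial g(w)$ is the convex hull of all limits of $\nabla g(w')$, as $w'$ tends to $w$ through points of differentiability. We use these facts \cite[Chapter~2]{Clarke}.
\begin{enumerate}
\item[(C1)] The map $\partial g$ is locally bounded and has a closed graph.
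\item[(C2)] If $g-h$ has a local extremum at $w$, and $h$ is differentiable at $w$, then $\nabla h(w)\in\partial g(w)$.
\item[(C3)] If some variables of $g$ are frozen, every Clarke gradient of the restriction is a projection of a Clarke gradient of $g$ at the same point.
\end{enumerate}
Here (C2) follows from the description of $\partial g$ by generalised directional derivatives and from $\partial(-g)=-\partial g$, and (C3) is the chain rule for an affine map. The next lemma is a version of the nonsmooth Sard theorem \cite{BDLS} with an explicit existential formula.

\begin{lemma}\label{lem:crit}
Let $v(x,t)$ be a minimax function, with $t$ a single variable. There is a short $\Sigma_1$-formula $C(x,u)$ such that, for every $a$, the set $C(a,\RE)$ is finite and contains the value of $v(a,\cdot)$ at each of its local extrema.
\end{lemma}
\begin{proof}
We suppress $a$ and regard $f$ as a polynomial in $z=(t,y^1,\ldots,y^m)\in\RE^n$. A finitely supported probability measure $\mu$ on $\RE^n$ is \emph{balanced in coordinate $i$} if
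\[
\sum_{z\colon z_i=c}\mu(z)\,\frac{\partial f}{\partial z_i}(z)=0\qquad\text{for every }c\neq\pm1.
\]
Let $C(a,u)$ state that some measure on at most $(n+1)^m$ points of $\{f=u\}$ is balanced in all coordinates. Listing the points $z^\ell$ and the weights $\lambda_\ell$ gives a short $\Sigma_1$-formula, since only the values $c=z_i^\ell$ matter.

\smallskip\noindent\emph{Finiteness.}
Otherwise $C(a,\RE)$ contains an interval. Choose the points and weights semialgebraically in $u$. On a subinterval they are differentiable, and each equation $z_i^\ell=z_i^{\ell'}$ or $z_i^\ell=\pm1$ holds everywhere or nowhere. Differentiating $f(z^\ell(u))=u$ and averaging gives
\[
1=\sum_i\sum_\ell\lambda_\ell\,\frac{\partial f}{\partial z_i}(z^\ell)\,\frac{dz_i^\ell}{du}.
\]
For each $i$, group the indices $\ell$ by the value of $z_i^\ell$. The last factor is constant within a group, and it vanishes for the groups with value $\pm1$. The other groups contribute $0$ by balance. So $1=0$, a contradiction.

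\smallskip\noindent\emph{Extremal values.}
Let $v_j$ be the function of $w=(t,y^1,\ldots,y^j)$ obtained by performing the last $m-j$ optimisations. We prove by downward induction on $j$ that each $\xi\in\partial v_j(w)$ equals $\int\nabla_wf\,d\mu$, for a measure $\mu$ that
\begin{itemize}
\item is supported on at most $(n+1)^{m-j}$ extensions $z$ of $w$, all with $f(z)=v_j(w)$, and
\item is balanced in the coordinates of $y^{j+1},\ldots,y^m$.
\end{itemize}
For $j=m$, take the point mass at $w$.

To pass from $j$ to $j-1$, call $y\in I^{n_j}$ \emph{optimal} if $v_j(w,y)=v_{j-1}(w)$. Let $E(w)$ be the set of $\xi$ for which there are an optimal $y$ and some $\eta$ with
\[
(\xi,\eta)\in\partial v_j(w,y)\qquad\text{and}\qquad(1-y_i^2)\eta_i=0\ \text{ for all }i.
\]
By (C1) and compactness, $E$ has a closed graph. Suppose that $v_{j-1}$ is differentiable at $w$. Take an optimal $y$ and freeze its coordinates that equal $\pm1$. In the remaining variables, $v_j(w',y')-v_{j-1}(w')$ has a local extremum at $(w,y)$. So (C2) and (C3) give $\nabla v_{j-1}(w)\in E(w)$.

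It follows that, at every $w$, the set $\partial v_{j-1}(w)$ lies in the convex hull of $E(w)$. By Carath\'eodory's theorem, each of its elements is a convex combination of $n+1$ elements of $E(w)$. The induction hypothesis gives a measure for each of them, and the condition on $\eta$ says that this measure is also balanced in the coordinates of $y^j$. Balance is linear in $\mu$, so the corresponding mixture has the required properties.

Finally, at a local extremum $t$ we have $0\in\partial v_0(t)$ by (C2). The resulting measure is balanced in the coordinate $t$ as well.
\end{proof}

By Theorem~\ref{thm:iso}, the local extremal values in Lemma~\ref{lem:crit} are named over $a$. Taking $t$ to be a dummy variable gives the following.

\begin{corollary}\label{cor:value}
For every minimax function $v(x)$ there is a short $\Sigma_1$-formula $C(x,u)$ such that, for all $a$, the set $C(a,\RE)$ is finite and contains $v(a)$. In particular, $v(a)$ is named over $a$.
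\end{corollary}

\subsection{From optimal values to arbitrary points}

To use Lemma~\ref{lem:nf}, we must name a sufficiently large $R$. Since the parameters are arbitrary reals, no constant will do.

\begin{lemma}\label{lem:bound}
If $b\in\RE$ and $\{b\}$ is shallow over $a$, then some number named over $a$ is at least $|b|$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:nf} to the definition of $b$, obtaining $v(a,t,R)$, and put $g(R)=\max_{z\in I}v(a,Rz,R)$. Let $R_0$ be the least $R\geq1$ with $g(R)\geq0$. It exists, and $R_0\geq|b|$. By Lemma~\ref{lem:deg}, $P(R,g(R))=0$ for a nonzero real polynomial $P$ of degree at most $D$. Put $M=(D+1)^2$ and $\Lambda=(2M)^{M^2+1}$. The integer $\Lambda$ has a short circuit, so we are done if $R_0\leq\Lambda$. Assume $R_0>\Lambda$, and let
\[
h(R)=-R^{D+1}g(R).
\]
For $R>0$ this agrees with a minimax function of $(a,R)$. It is positive on $[1,R_0)$ and zero at $R_0$.

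\smallskip\noindent\emph{A local maximum near $R_0$.}
Consider the points $R_0(2M)^{-l}$ with $1\leq l\leq M^2+1$. At each of them, the at most $M$ terms of $P(R,g(R))$ are nonzero and sum to zero. So the two largest in absolute value have a ratio in $[1,M]$. Two of the points, say $R<R'$, give the same ordered pair of terms. Put $\lambda=R'/R\geq2M$ and $\kappa=g(R')/g(R)>0$. Comparing the two ratios yields
\[
1/M\leq\lambda^\alpha\kappa^\beta\leq M
\]
for integers $(\alpha,\beta)\neq(0,0)$ with $|\alpha|\leq D$. After inverting if necessary, either $\beta>0$, or $\beta=0$ and $\alpha<0$. If $h(R')\leq h(R)$, then $\kappa\leq\lambda^{-D-1}$, and so $\lambda^\alpha\kappa^\beta\leq1/\lambda<1/M$. Therefore $h(R')>h(R)$.

Thus the maximum $h^*>0$ of $h$ on $[R,R_0]$ is attained at an interior point $R^*\geq R_0/\Lambda$. By Lemma~\ref{lem:crit} and Theorem~\ref{thm:iso}, $h^*$ is named over $a$.

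\smallskip\noindent\emph{From the value to an argument.}
Apply Corollary~\ref{cor:value} with $R$ among the parameters. It places the graph of $h$ over $R>0$ in a set $G\subseteq\RE^2$ that is $\Sigma_1$ over $a$ and has finite vertical sections. By Lemma~\ref{lem:deg}, $G$ lies on a curve of degree at most $D'$. So at most $D'$ horizontal lines meet $G$ in an infinite set. Choose an integer $1\leq l\leq D'+1$ such that the line at height $h^*/l$ meets $G$ in a finite set.

By continuity, $h(R_1)=h^*/l$ for some $R_1\in[R^*,R_0)$. This $R_1$ belongs to a finite set that is $\Sigma_1$ over $(a,h^*)$. By Theorem~\ref{thm:iso} and composition, $\Lambda R_1$ is named over $a$, and $\Lambda R_1\geq R_0\geq|b|$.
\end{proof}

\begin{lemma}\label{lem:exact}
If $b\in\RE$ and $\{b\}$ is shallow over $a$, then $b$ is named over $a$.
\end{lemma}
\begin{proof}
Let $v(a,t,R)$ again represent the definition of $b$. The least $R\geq\max(1,|b|)$ with $v(a,b,R)\geq0$ has a shallow definition. By Lemma~\ref{lem:bound} and monotonicity, we can fix a named $R$ with both properties. The continuous function $t\mapsto v(a,t,R)$ is negative for $t\neq b$, and hence zero at $b$. For $K\geq1$ put
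\[
g(K)=\max_{|t|\leq R}\bigl(t+Kv(a,t,R)\bigr),
\]
which is a minimax function of $(a,R,K)$. A maximiser $t_K$ satisfies $b\leq g(K)\leq t_K$ and $v(a,t_K,R)\geq-2R/K$. By compactness, $t_K\to b$, and so $g(K)\to b$, as $K\to\infty$. It remains to express this limit with two blocks.

Let $C_K\ni g(K)$ be the finite set given by Corollary~\ref{cor:value}. For large $K$, it consists of the values of finitely many continuous semialgebraic functions of $K$, each with a limit in $\RE\cup\{\pm\infty\}$. The set of finite limits,
\[
B=\{t\mid\forall\epsilon>0\ \exists K>1/\epsilon\ \exists u\in C_K\colon|u-t|<\epsilon\},
\]
is finite and shallow over $(a,R)$. Let $\gamma$ be the minimum of $1$ and the distances from $b$ to the other points of $B$. Applying Lemma~\ref{lem:bound} to $3/\gamma$ gives a named $\delta$ with $0<\delta\leq\gamma/3$. Then
\[
e(K):=\max\bigl(\{0\}\cup\{|u-b|\colon u\in C_K,\ |u-b|\leq2\delta\}\bigr)
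\]
tends to $0$. Its graph is shallow, so $e(K)=O(K^{-1/D})$ by Lemma~\ref{lem:deg}(2). Consequently,
\begin{equation}\label{eq:tail}
Ke(K)^{2D}\leq1\qquad\text{and}\qquad|g(K)-b|\leq\delta/2
\end{equation}
for all $K$ above some threshold. The infimum of the valid thresholds in $[1,\infty)$ has a shallow definition over $(a,R,\delta)$. So Lemma~\ref{lem:bound} gives a named $K_0\geq1$ such that \eqref{eq:tail} holds for all $K\geq K_0$. The number $c=g(K_0)$ is named by Corollary~\ref{cor:value}. Consider the condition on $t$
\[
\forall K\geq K_0\ \forall u\ \bigl(u\in C_K\wedge|u-c|\leq\delta\ \to\ K(u-t)^{2D}\leq1\bigr).
\]
This is a short $\Pi_1$-formula over $(a,R,\delta,K_0,c)$. It holds for $t=b$, because $|u-c|\leq\delta$ implies $|u-b|\leq2\delta$. Conversely, $u=g(K)$ satisfies the premise for all $K\geq K_0$, so any solution $t$ equals $\lim g(K)=b$. Composing with the names of $R,\delta,K_0,c$ gives a name of $b$. Only a bounded number of lemmas were applied, so the name is short.
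\end{proof}

\paragraph{A choice function.}
For a nonempty semialgebraic $X\subseteq\RE$, let $F$ consist of $0$ and the boundary points of $X$. The finite set $\{(b+b')/2+e\mid b,b'\in F,\ e\in\{-1,0,1\}\}$ meets $X$. Let $\ch(X)$ be its least element in $X$. For a nonempty semialgebraic $X\subseteq\RE^n$, let $\ch(X)$ be the unique $c\in X$ with
\begin{equation}\label{eq:choice}
\bigwedge_{i=1}^n\ c_i=\ch\bigl(\{x_i\mid x\in X,\ x_1=c_1,\ldots,x_{i-1}=c_{i-1}\}\bigr).
\end{equation}
The point depends only on the set $X$. The $n$ conditions are conjoined and not nested. Hence a shallow formula for $X$ gives a shallow formula for $\{\ch(X)\}$, the same for all parameters.

\begin{proof}[Proof of Theorem~\ref{thm:names}]
If $X$ is finite, then so is its projection to each coordinate. By Theorem~\ref{thm:iso}, each coordinate of a point of $X$ has a shallow definition, and by Lemma~\ref{lem:exact} it is named. Conjoin these $n$ names. For a general $X$, apply the finite case to $\{\ch(X)\}$.
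\end{proof}

\section{Transfer between real and Boolean inputs}\label{sec:transfer}

We apply Theorem~\ref{thm:names} twice. Over the input, it shows that only the short $\exists\forall$-properties of the input matter. Without parameters, it names a point that shares these properties.

\subsection{Reduction to one Boolean query}

For $a\in\RE^p$, let $\Th_j(a)\subseteq\{0,1\}^*$ be the set of codes of the $\Sigma_j$-formulae $\phi(x_1,\ldots,x_p)$ that hold at $a$. For $a,b\in\RE^p$, write $a\equiv_qb$ if $\Th_2(a)$ and $\Th_2(b)$ contain the same words of length at most $q$.

\begin{lemma}\label{lem:oracle}
For each $j\geq2$ there is a nondeterministic polynomial-time oracle Turing machine that, for every real tuple $a$, accepts $\Th_{j+1}(a)$ with the oracle $\Th_j(a)$. Consequently, for each $k$ there is a polynomial $q$ such that tuples $a\equiv_{q(s)}b$ satisfy the same $\Sigma_k$-formulae of size at most $s$.
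\end{lemma}
\begin{proof}
On input $\exists y\,\psi(x,y)$ with $\psi$ in $\Pi_j$, the machine guesses a $\Sigma_2$-formula $\nu(x,y)$ within the size bound of Theorem~\ref{thm:names}. It accepts if
\[
\exists y\,\nu\ \in\ \Th_j(a)\qquad\text{and}\qquad\exists y\,(\nu\wedge\neg\psi)\ \notin\ \Th_j(a).
\]
If it accepts, then $\psi(a,y)$ has a solution. If there is a solution, then there is a named one, and its name leads to acceptance. The machine does not depend on $a$, and its queries have polynomial length. So the second claim follows by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:rep}
The relation $\equiv_q$ on $\RE^p$ is defined by a $\Pi_3$-formula computable in time polynomial in $p+q$. Each of its classes contains a point with a parameter-free name of size polynomial in $p+q$.
\end{lemma}
\begin{proof}
Evaluation of $\Sigma_2$-formulae is in $\Sz2$. So we can construct a $\Sigma_2$-formula $U(w,x)$ that expresses $w\in\Th_2(x)$ for suitably padded Boolean words $w$ of length at most $q$. Now $a\equiv_qb$ says that $U(w,a)\leftrightarrow U(w,b)$ for all such $w$, and this is a $\Pi_3$-condition.

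The relation has finitely many classes. Hence
\[
\bigl\{c\in\RE^p\bigm|c=\ch(\{b\mid b\equiv_qc\})\bigr\}
\]
is a finite set with exactly one point in each class. By \eqref{eq:choice} it is shallow without parameters, so Theorem~\ref{thm:names} names each of its points.
\end{proof}

\begin{theorem}\label{thm:local}
Let $k\geq2$ and $L\in\Pz k$. There are a polynomial $r$, a language $A\in\Sz4$, and a Boolean language $B\in\Pi_k\RE$ such that, for all $a\in\RE^p$,
\[
a\in L\iff\exists\nu\in\{0,1\}^{\leq r(p)}\colon\ (a,\nu)\in A\ \text{ and }\ \nu\in B.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:oracle} there is a polynomial $q$ such that $L\cap\RE^p$ is a union of classes of $\equiv_{q(p)}$. Let $r(p)$ bound the names that Lemma~\ref{lem:rep} provides for this relation. For codes $\nu$ of $\Sigma_2$-formulae with $p$ free variables, and for $a\in\RE^p$, define
\begin{align*}
(a,\nu)\in A&\iff\exists c\,\bigl(\nu(c)\wedge a\equiv_{q(p)}c\bigr),\\
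\nu\in B&\iff\forall c\,\bigl(\nu(c)\to c\in L\bigr).
\end{align*}
All other inputs are rejected. Then $A\in\Sz4$ by Lemma~\ref{lem:rep}, and $B\in\Pi_k\RE$ because $k\geq2$. If both conditions hold, then $a$ is equivalent to a point of $L$, and so $a\in L$. If $a\in L$, take for $\nu$ the name of a point in the class of $a$.
\end{proof}

In geometric terms, $L\cap\RE^p$ is a union of at most exponentially many sets with $\Sigma_4$-definitions of polynomial size. The further alternations only select which of these sets occur. Treating machine constants as additional inputs, we also see that every language of $\PHr$ is in $\Sr4$ relative to a Boolean $\PSPACE$ oracle.

\subsection{The transfer theorem}

\begin{theorem}\label{thm:transfer}
For every $k\geq4$,
\[
\Sz k=\Pz k\quad\Longleftrightarrow\quad\Sigma_k\RE=\Pi_k\RE.
\]
Moreover, if one of the hierarchies $\PHr$, $\PHz$, and $\RPH$ collapses, then all three do.
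\end{theorem}
\begin{proof}
\emph{\textbf{Left-to-right direction.}} Restrict to Boolean inputs.

\emph{\textbf{Right-to-left direction.}} Let $L\in\Pz k$, and take $A$ and $B$ from Theorem~\ref{thm:local}. By hypothesis $B\in\Sigma_k\RE$, and $A\in\Sz k$ since $k\geq4$. The class $\Sz k$ is closed under conjunction and under existential quantification of polynomially many variables. So $L\in\Sz k$.

It follows that $\PHz$ collapses if and only if $\RPH$ does.

\emph{\textbf{Machine constants.}} A collapse of $\PHz$ gives a collapse of $\PHr$, by treating constants as inputs. Conversely, suppose $\PHr=\Sr k$, and let $L\in\Pz{k+2}$ be defined by the formulae $\forall y\exists z\,\psi_p(x,y,z)$, with $\psi_p$ in $\Pi_k$. There are a fixed real tuple $c_0$ and polynomial-time computable $\Sigma_k$-formulae $\chi_p$ such that $\chi_p(c_0,x,y,z)$ is equivalent to $\psi_p(x,y,z)$. Then $L\cap\RE^p$ is defined by
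\[
\exists c\,\Bigl(\forall x'y'z'\,\bigl(\chi_p(c,x',y',z')\leftrightarrow\psi_p(x',y',z')\bigr)\ \wedge\ \forall y\exists z\,\chi_p(c,x,y,z)\Bigr).
\]
Both conjuncts are in $\Pi_{k+1}$. Hence $\Pz{k+2}=\Sz{k+2}$, and $\PHz$ collapses.
\end{proof}

The last item of the next corollary uses the inclusion $\exists\forall\RE\subseteq\cl{CH}$ from the preprint \cite{OpenAI}, where $\cl{CH}=\cl{PP}\cup\cl{PP}^{\cl{PP}}\cup\cdots$ is the counting hierarchy. Nothing else in this paper depends on it.

\begin{corollary}\label{cor:classical}
~
\begin{enumerate}
\item If $\cl P=\PSPACE$, then $\PHz=\Sz4$ and $\PHr=\Sr4$.
\item If $\PH=\PSPACE$, then $\PHr$ collapses.
\item If $\exists\forall\RE\subseteq\PH$, then $\PHr$ collapses if and only if $\PH$ collapses.
\item If $\cl{PP}\subseteq\PH$, then $\PHr$ collapses.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\Sigma_k^p\subseteq\Sigma_k\RE\subseteq\PSPACE$, and $\PSPACE$ has a complete problem. This gives (1) and (2). In (3), Lemma~\ref{lem:oracle} for the empty tuple gives $\RPH=\PH$. Each of these two hierarchies collapses exactly when their common union has a complete problem. For (4), Toda \cite{Toda} proved $\PH\subseteq\cl{PP}^{\PH}\subseteq\cl P^{\cl{PP}}$. So $\cl{PP}\subseteq\PH$ implies $\cl{CH}=\PH=\cl P^{\cl{PP}}$. Then $\PH$ collapses and contains $\exists\forall\RE$, and (3) applies.
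\end{proof}

The method also covers counting over the reals in the sense of Meer \cite{Meer}.

\begin{corollary}
The following problem is in $\Sz4$ relative to a Boolean $\PSPACE$ oracle: given a real tuple $a$, a $\Sigma_1$-formula $\theta(x,y)$, and a number $m$ in binary, decide whether $\theta(a,y)$ has exactly $m$ solutions $y$.
\end{corollary}
\begin{proof}
Consider the statements ``every solution is isolated'', ``$\nu$ names a solution'', and ``$\nu$ and $\nu'$ name the same solution'', where $\nu,\nu'$ obey the size bound of Theorem~\ref{thm:names}. These are shallow properties of $a$, and by that theorem their truth values determine the number of solutions. By Lemma~\ref{lem:oracle}, the number is constant on the classes of $\equiv_q$ for some polynomial $q$.

Guess a name of a point $c\equiv_qa$, as in Theorem~\ref{thm:local}. The oracle checks that the guessed formula has a unique solution $c$. At $c$, the statements above become shallow sentences. The oracle counts the lexicographically first names of solutions, which takes polynomial space by Theorem~\ref{thm:qe}.
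\end{proof}

\section{Second-order logic over $\RE$-structures}\label{sec:logic}

We finish with the logical form of the transfer theorem. An \emph{$\RE$-structure} is a finite relational structure expanded by real-valued weight functions. The logic $\SO$ extends first-order logic over the finite domain by comparisons of terms built from weights, $0$, $1$, $+$, and $\times$, and by quantifiers over weight functions. Its fragment $\Sigma^1_k$ has $k$ leading blocks of function quantifiers, the first existential, followed by a first-order formula.

Gr\"adel and Meer \cite{GM} proved that $\Sigma^1_1$ defines exactly the isomorphism-closed classes of $\RE$-structures in $\Sz1$; see \cite{HKVV} for this constant-free version. As in the classical case, it follows that $\Sigma^1_k$ captures $\Sz k$. Indeed, guess an ordering of the domain in the first block, represent the real witnesses by weight functions, and apply the Gr\"adel--Meer theorem or its dual to the last block. On structures without weight functions, $\Sigma^1_k$ therefore captures $\Sigma_k\RE$.

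\begin{theorem}
Let $k\geq4$. Then $\SO\equiv\Sigma^1_k$ on $\RE$-structures if and only if $\SO\equiv\Sigma^1_k$ on finite relational structures.
\end{theorem}
\begin{proof}
One direction is a restriction. For the other, the equivalence on finite structures that encode binary words gives $\Pi_k\RE=\Sigma_k\RE$. By Theorem~\ref{thm:transfer}, $\PHz=\Sz k$. So every $\SO$-definable class of $\RE$-structures is $\Sigma^1_k$-definable.
\end{proof}

Probabilistic independence logic with the Boolean negation has the expressive power of $\SO$ \cite{HHKMMV}. Thus a property of probabilistic teams that is definable in this logic but not in $\Sigma^1_4$ would witness $\cl P\neq\PSPACE$. In contrast, the separation in \cite{HKVV} at the existential level is unconditional.

\section{Concluding remarks}\label{sec:end}

Whether the polynomial hierarchy over the reals is infinite is equivalent to a question about classical complexity classes between $\PH$ and $\PSPACE$. Four quantifier blocks suffice for all access to the real input. Two of them come from names, one from comparing the input with a named point, and one from guessing that point. The following problems remain open.
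\begin{itemize}
\item Does Theorem~\ref{thm:transfer} hold for $k\leq3$? In particular, does $\cl P=\PSPACE$ imply $\cl{NP}_\RE=\cl{coNP}_\RE$? The negated tests in Theorem~\ref{thm:iso} prevent our proof from producing existential names.
\item Is the collapse of $\PHr$ equivalent to that of $\PH$? By Corollary~\ref{cor:classical} it suffices to prove $\exists\forall\RE\subseteq\PH$, which would also answer the question in \cite{HKVV} about containment in $\PH$.
\item Is there an analogue over the complex numbers? Conjugate algebraic numbers cannot be distinguished there, so a different method is needed.
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer, 2006.
\bibitem{BCSS} L. Blum, F. Cucker, M. Shub, and S. Smale. \emph{Complexity and Real Computation}. Springer, 1998.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
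\bibitem{BDLS} J. Bolte, A. Daniilidis, A. Lewis, and M. Shiota. Clarke subgradients of stratifiable functions. \emph{SIAM J. Optim.} 18, 2007.
\bibitem{BC09} P. B\"urgisser and F. Cucker. Exotic quantifiers, complexity classes, and complete problems. \emph{Found. Comput. Math.} 9, 2009.
\bibitem{Clarke} F. H. Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.
\bibitem{FK} H. Fournier and P. Koiran. Lower bounds are not easier over the reals: inside PH. In \emph{ICALP}, 2000.
\bibitem{GM} E. Gr\"adel and K. Meer. Descriptive complexity theory over the real numbers. In \emph{STOC}, 1995.
\bibitem{Grig} D. Grigoriev. Topological complexity of the range searching. \emph{J. Complexity} 16, 2000.
\bibitem{HMMP} T. Hamm, L. Meijer, T. Miltzow, and S. Patro. Oracle separations for $\RE$PH. arXiv:2502.09279, 2025.
\bibitem{HHKMMV} M. Hannula, M. Hirvonen, J. Kontinen, Y. Mahmood, A. Meier, and J. Virtema. Logics with probabilistic team semantics and the Boolean negation. arXiv:2306.00420, 2023.
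\bibitem{HKVV} M. Hannula, J. Kontinen, J. Van den Bussche, and J. Virtema. Descriptive complexity of real computation and probabilistic independence logic. In \emph{LICS}, 2020. arXiv:2003.00644.
\bibitem{Koiran} P. Koiran. The real dimension problem is $\mathrm{NP}_\RE$-complete. \emph{J. Complexity} 15, 1999.
\bibitem{KP} P. Koiran and S. Perifel. VPSPACE and a transfer theorem over the reals. \emph{Comput. Complexity} 18, 2009. arXiv:cs/0610009.
\bibitem{Meer} K. Meer. Counting problems over the reals. \emph{Theoret. Comput. Sci.} 242, 2000.
\bibitem{Meiburg} A. Meiburg. $\exists\RE\subseteq\cl{CH}$. arXiv:2610.10514, 2026.
\bibitem{MadH} F. Meyer auf der Heide. A polynomial linear search algorithm for the $n$-dimensional knapsack problem. \emph{J. ACM} 31, 1984.
\bibitem{OpenAI} OpenAI. Existential--universal real sentences in the counting hierarchy. Preprint, \url{https://github.com/openai/math}, October 2026.
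\bibitem{Renegar} J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, I--III. \emph{J. Symbolic Comput.} 13, 1992.
\bibitem{SS} M. Schaefer and D. \v Stefankovi\v c. Beyond the existential theory of the reals. \emph{Theory Comput. Syst.} 68, 2024. Revised version: arXiv:2210.00571.
\bibitem{Toda} S. Toda. PP is as hard as the polynomial-time hierarchy. \emph{SIAM J. Comput.} 20, 1991.
\end{thebibliography}

\end{document}
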